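\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\supp}{\operatorname{supp}}

\title{\bf Fourier Quasicrystals on $\R^n$\\ from Finitely Many Bragg Peaks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove three results about measures on $\R^n$ whose spectrum is known to be discrete only in part of frequency space.
First, let $\mu$ have positive integer masses, with total mass at most $N$ in each ball of radius $r$. If the spectrum of $\mu$ has finitely many points in a single ball of radius $R_0(n,N)/r$, then the support of $\mu$ is the set of common complex zeros of $n+1$ trigonometric polynomials. For $n\ge2$ the number $n+1$ is optimal. For Fourier quasicrystals (FQ), whose spectrum is discrete everywhere, the existence of finitely many such equations was conjectured by Lawton and Tsikh \cite{LT} and recently proved by Wei \cite{Wei} and, for uniformly discrete sets, by Alon and Kummer \cite{AK}.
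Second, for a measure with bounded complex masses and support of bounded density, either the measure is a FQ or the accumulation points of its spectrum are relatively dense. This is a general form of a dichotomy that Lev and Olevskii \cite{LO} found for positive definite measures.
Third, a single ball already forces $\mu$ to be a FQ if the frequencies in it are nonresonant, which is automatic for $n=1$. For $n\ge2$ we construct uniformly discrete sets showing that nonresonance cannot be dropped, however large the ball is.
\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification: 52C23; 42A75; 32A60; 32A27}

\tableofcontents

\section{Introduction}\label{sec1}

In 1984 Shechtman, Blech, Gratias and Cahn \cite{Sh} reported a nonperiodic alloy whose diffraction pattern consists of sharp Bragg peaks. Meyer's model sets \cite{Me} account for such patterns, but their spectra are dense. A Fourier quasicrystal (FQ) is a measure whose support and spectrum are both discrete, as in the Poisson summation formula.

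In 2020 Kurasov and Sarnak \cite{KS} obtained nonperiodic FQs on $\R$ from Lee--Yang polynomials. By the work of Olevskii and Ulanovskii \cite{OU} and of Alon, Cohen and Vinzant \cite{ACV}, there are no others with positive integer masses. In 2024 Lawton and Tsikh \cite{LT}, and Alon, Kummer, Kurasov and Vinzant \cite{AKKV}, constructed FQs on $\R^n$ from real-rooted trigonometric systems. Lawton and Tsikh conjectured that the support of every FQ with positive integer masses is cut out by some number $k\ge n$ of trigonometric polynomials. In 2026 Wei \cite{Wei} proved this by showing that these FQs are exactly the sections of Lee--Yang cycles. Alon and Kummer \cite{AK} proved the classification for uniformly discrete sets with unit masses.

These inverse theorems assume that the entire spectrum is discrete, whereas a diffraction pattern displays only a bounded part of it. We ask what such a part forces. Call a ball a \emph{window} if it contains only finitely many points of the spectrum. Nothing is assumed outside the window, not even that the Fourier transform is a measure.

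Theorem \ref{thmA} says that, for positive integer masses, one window makes the support the complex zero set of $n+1$ trigonometric polynomials. The window may lie anywhere, and its radius depends only on a local bound for the mass. So the conclusion of the Lawton--Tsikh conjecture follows from finitely many Bragg peaks. Proposition \ref{propsharp} shows that $k=n+1$ is optimal for $n\ge2$. Theorem \ref{thmEx} shows that Theorem \ref{thmA} covers uniformly discrete sets which are not FQs.

We then determine when windows do force a FQ. Theorem \ref{thmB} says that arbitrarily large windows always do, for all bounded complex masses on a support of bounded density. For instance, a spectrum that is discrete in one narrow cone is discrete everywhere. The closest earlier results are due to Lev and Olevskii (\cite{LO}, Theorems 5.1 and 7.1). They treat measures with pure point Fourier transform that are positive definite with uniformly discrete support, or are supported on a Meyer set. Theorem \ref{thmC} says that one window is enough if the masses take finitely many values and the frequencies in the window are nonresonant.

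Several of our tools have precedents. That one large ball generates the spectrum of a crystalline measure is shown in \cite{AK,Wei}; on the line the idea goes back to Kahane and Mandelbrojt \cite{KM}. The torus compactification is Lawton's \cite{La}. Both \cite{AK} and \cite{Wei} bound the dimension of a Zariski closure by counting trigonometric polynomials, and Wei recovers colliding atoms from their moments by a holomorphic local inverse, as we do in Subsection \ref{sub44}. At that point both papers apply the theory of holonomic sequences to the entire spectrum. They obtain a linear bound on the spectrum, from which they identify the support with a zero set. Under our hypothesis that bound can fail. We use instead a residue identity (Proposition \ref{propres}) that involves only the peaks in one window. It requires equations whose frequencies fit inside the window, and these are produced in Subsections \ref{sub41} and \ref{sub42}. No result of \cite{AK} or \cite{Wei} is used in the proofs of our theorems.

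\section{Preliminaries}\label{sec2}

\subsection{Notation and Conventions}\label{sub21}

Balls are open, and $B(x,t)\subset\R^n$ has center $x$ and radius $t$. A set is \emph{discrete} if its bounded subsets are finite, \emph{$\delta$-separated} if its points are at least $\delta$ apart, and \emph{relatively dense} if it meets every ball of some fixed radius.

We put $\widehat\varphi(\xi):=\int\varphi(x)e^{-2\pi i x\cdot\xi}dx$. The spectrum of a tempered distribution $T$ is $\spec T:=\supp\widehat T$. A \emph{band-limited} function is a Schwartz function with compact spectrum. It extends to an entire function that decays rapidly on each strip $|\Im x|\le t$. We fix a band-limited $\kappa$ with $\kappa(0)=1$ such that $\widehat\kappa$ is even, nonnegative and supported in $B(0,1/6)$. Then $\kappa$ is real and $\kappa\ge1/2$ on $B(0,1)$.

Let $e_\gamma(x):=e^{2\pi i\gamma\cdot x}$ for $\gamma\in\R^n$ and $x\in\C^n$. A trigonometric polynomial is a finite sum $p=\sum p_\gamma e_\gamma$, and $\Omega(p):=\{\gamma:p_\gamma\ne0\}$ is its set of frequencies.

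\begin{defi}
$\mathcal M(N,r)$ is the set of nonzero measures $\mu=\sum_{\lambda\in\Lambda}w(\lambda)\delta_\lambda$ on $\R^n$ such that the masses $w(\lambda)\in\C\setminus\{0\}$ are bounded and each ball of radius $r$ contains at most $N$ points of $\Lambda$. Its subset $\mathcal M_+(N,r)$ consists of the measures with positive integer masses and $\mu(B(x,r))\le N$ for all $x$.
\end{defi}

A dilation reduces all our statements to $r=1$, so we take $r=1$ in the proofs.

\begin{defi}
A \emph{window} for $\mu$ is a ball $U$ such that $U\cap\spec\mu$ is finite. The measure $\mu$ is a \emph{Fourier quasicrystal} if $\mu$ and $\widehat\mu$ are measures with discrete supports and $|\mu|$ and $|\widehat\mu|$ are tempered.
\end{defi}

These windows lie in frequency space and are unrelated to the windows of model sets. If $\mu\in\mathcal M(N,r)$, then $\mu*\varphi$ is bounded for each Schwartz function $\varphi$. Hence on a window $\widehat\mu$ is a finite sum of point masses, with no derivatives. Every FQ with positive integer masses lies in some $\mathcal M_+(N,1)$ (\cite{LT}, Proposition 2).

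\subsection{Interpolation and Spectral Gaps}\label{sub22}

The first lemma is classical. The second is a variant of \cite{LO}, Corollary 3.4.

\begin{lem}\label{leminterp}
There is $a=a(n)$ with the following property. If $E\subset\R^n$ is $\delta$-separated and $x_0\in E$, then some real function $\varphi$, bounded by a constant depending only on $n$ and with spectrum in $B(0,a/\delta)$, equals $1$ at $x_0$ and $0$ on $E\setminus\{x_0\}$.
\end{lem}

\begin{proof}
Take $\delta=1$. For large $a=a(n)$ we have $\sum_{x'\in E\setminus\{x\}}|\kappa(a(x-x'))|\le1/2$ for all $x\in E$. So the matrix $\kappa(a(x-x'))$ has an inverse of norm at most $2$ on $\ell^\infty(E)$. Take $\varphi=\sum_{x'\in E}b_{x'}\kappa(a(\cdot-x'))$, where $b$ is the column of the inverse indexed by $x_0$.
\end{proof}

\begin{lem}\label{lemgap}
Let $\rho:=8Na+2$. Suppose that each unit ball contains at most $2N$ points of $E$, and that $T=\sum_{\lambda\in E}(a_\lambda\delta_\lambda+b_\lambda\cdot\nabla\delta_\lambda)$ has bounded coefficients. If $\widehat T$ vanishes on a ball of radius $\rho$, then $T=0$.
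\end{lem}

\begin{proof}
A greedy coloring splits $E$ into $1$-separated sets $E_1,\dots,E_{2N}$. Fix $\lambda\in E$. Let $\varphi_j$ be given by Lemma \ref{leminterp} for the point $\lambda$ of the $\frac12$-separated set $(E_j\setminus B(\lambda,\frac12))\cup\{\lambda\}$. The set $E_j\cap B(\lambda,\frac12)$ has at most one point. If it has a point other than $\lambda$, multiply $\varphi_j$ by an affine function equal to $0$ there and to $1$ at $\lambda$.

Then $\varphi:=\kappa(\cdot-\lambda)\prod_j\varphi_j$ is band-limited with spectrum in $B(0,\rho/2)$. It equals $1$ at $\lambda$ and vanishes on the rest of $E$. If $\widehat T=0$ on $B(\xi,\rho)$, then $T$ annihilates $e_{-\xi}\varphi^2f$ for every polynomial $f$. These functions vanish to second order on $E\setminus\{\lambda\}$ and have arbitrary value and gradient at $\lambda$. Hence $a_\lambda=0$ and $b_\lambda=0$.
\end{proof}

The number $\rho=\rho(n,N)$ keeps this meaning throughout.

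\subsection{Frequency Groups and Laurent Polynomials}\label{sub23}

Let $\Gamma$ be a finitely generated subgroup that spans $\R^n$. Let $m$ be its rank and $d:=m-n$. Choose $M\in\R^{m\times n}$ whose rows are a basis of $\Gamma$, and $M'\in\R^{m\times d}$ such that $[M\ M']$ is invertible. For $\gamma=M^Tk$ with $k\in\Z^m$, put $\gamma^*:=M'^{\,T}k$. The pairs $(\gamma,\gamma^*)$ form a lattice in $\R^n\times\R^d$. Let $\Pi$ be the dual lattice, and put
$$
e_\gamma(x,y):=e^{2\pi i(\gamma\cdot x+\gamma^*\cdot y)},\qquad (x,y)\in\C^n\times\C^d .
$$
Let $A$ be the algebra of trigonometric polynomials with frequencies in $\Gamma$. Each $p\in A$ extends to the $\Pi$-periodic function $p(x,y):=\sum p_\gamma e_\gamma(x,y)$. In the coordinates $z=\exp(2\pi i(Mx+M'y))$ we have $e_\gamma=z^k$. So $A$ is the ring of Laurent polynomials on $\C^{*m}=(\C^n\times\C^d)/\Pi$.

By Kronecker's theorem, $\R^n\times\{0\}$ has dense image in the torus $(\R^n\times\R^d)/\Pi$. Equivalently, the projection of $\Pi$ to $\R^d$ is dense.

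Let $A(t)$ be the span of the $e_\gamma$ with $|\gamma|<t$. Let $A(t,L)$ be the span of those that also satisfy $|\gamma^*|\le L$. For an ideal $Q\subset A$ put
$$
h_Q(t,L):=\dim\,(A(t,L)+Q)/Q .
$$

\begin{lem}\label{lemcount}
If $V\subset\R^n$ is bounded, open and meets $\Gamma$, then for large $L$ the number of $\gamma\in\Gamma\cap V$ with $|\gamma^*|\le L$ lies between two positive multiples of $L^d$.
\end{lem}

\begin{proof}
The upper bound holds because the pairs $(\gamma,\gamma^*)$ form a lattice. For the lower bound we may translate and assume $V=B(0,\epsilon)$. In the quotient of $\R^n\times\R^d$ by this lattice, the closure of the image of $\{0\}\times\R^d$ is compact. It is covered by the images of the open sets $V\times\{|y|<t\}$, $t>0$, and hence by one of them. So every $y\in\R^d$ is within $t$ of some $\gamma^*$ with $\gamma\in\Gamma\cap V$.
\end{proof}

\subsection{Compactification of a Measure with a Window}\label{sub24}

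\begin{lem}\label{lemhull}
Let $\mu\in\mathcal M(N,1)$ have a window $U$ of radius at least $\rho$, and let $\Gamma$ be the group generated by $U\cap\spec\mu$. Then every ball of radius $\rho$ meets $\Gamma$, so Subsection \ref{sub23} applies. There are vague limits $\mu_y$ of translates of $\mu$, indexed by $y\in\R^d$ and with $\mu_0=\mu$, such that $(x,y)\mapsto\mu_y(\cdot+x)$ is vaguely continuous and $\Pi$-periodic.
\end{lem}

\begin{proof}
The vague closure $\mathcal H$ of the translates of $\mu$ is compact. Its elements have uniformly bounded masses and at most $N$ atoms in each unit ball, so convergence in $\mathcal H$ is also convergence of tempered distributions.

Write $\widehat\mu=\sum c_s\delta_s$ on $U$, with all $c_s\ne0$. Each $\nu\in\mathcal H$ satisfies $\widehat\nu=\sum c_s\chi_\nu(s)\delta_s$ on $U$ for a unique character $\chi_\nu$ of $\Gamma$. The map $\nu\mapsto\chi_\nu$ is continuous. It is injective, by Lemma \ref{lemgap} applied to the difference of two elements of $\mathcal H$. Its image contains the dense set of characters $\gamma\mapsto e_\gamma(x)$, $x\in\R^n$. So it is a homeomorphism onto the dual group of $\Gamma$.

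For a Schwartz function $\varphi$, it follows that $\mu*\varphi$ is a uniform limit of trigonometric polynomials with frequencies in $\Gamma$. Thus $\spec\mu\subset\overline\Gamma$, and Lemma \ref{lemgap} gives the first assertion. For the second, let $\mu_y$ correspond to the character $\gamma\mapsto e_\gamma(0,y)$. Then $\mu_y(\cdot+x)$ corresponds to $\gamma\mapsto e_\gamma(x,y)$.
\end{proof}

Let $c(\gamma)$, $\gamma\in\Gamma$, be the Fourier coefficients of the $\Pi$-periodic measure $d\mu_y(x)\,dy$. They are bounded. For a Schwartz function $\varphi$, the continuous periodic function $(\mu_y*\varphi)(x)$ has Fourier series $\sum c(\gamma)\widehat\varphi(\gamma)e_\gamma(x,y)$. This has three consequences.
\begin{enumerate}
\item By Bessel's inequality, $|c|^2$ is summable over each bounded subset of $\Gamma$.
\item The spectrum of $\mu$ is the closure of $\{\gamma:c(\gamma)\ne0\}$.
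\item If $\psi$ is band-limited and $-\spec\psi$ lies in a window, then we have the finite sum
\begin{equation}\label{pairing}
\int\psi\,d\mu_y=\sum_{\gamma}c(\gamma)\,\widehat\psi(-\gamma)\,e^{2\pi i\gamma^*\cdot y}.
\end{equation}
\end{enumerate}
In particular, $\mu$ is a FQ as soon as there is a constant $C$ such that
\begin{equation}\label{cone}
c(\gamma)\ne0\ \Longrightarrow\ |\gamma^*|\le C(1+|\gamma|),
\end{equation}
because then $\widehat\mu=\sum c(\gamma)\delta_\gamma$ has $O(t^m)$ bounded atoms in $B(0,t)$.

For $p\in A$ the same remarks apply to $p\mu$, with the family $p(\cdot,y)\mu_y$ and the coefficients
$$
c_p(\gamma):=\sum_\alpha p_\alpha\,c(\gamma-\alpha).
$$
Let $I$ be the ideal of all $p\in A$ that vanish on $\Lambda=\supp\mu$. Since $\R^n\times\{0\}$ is dense in the torus,
\begin{equation}\label{ideal}
p\in I\iff c_p=0\iff p(\cdot,y)\mu_y=0\ \text{ for all }y\in\R^d .
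\end{equation}
The ideal $I$ is radical, so it is the intersection of its finitely many minimal primes $P_i$. Let $X=\bigcup X_i\subset\C^{*m}$ be the corresponding decomposition of its variety. Let $\widetilde X$ and $\widetilde X_i$ be the preimages in $\C^n\times\C^d$.

A \emph{separator} for $P_i$ is an element $q\notin P_i$ that lies in all the other minimal primes. Separators exist. For any separator $q$,
\begin{equation}\label{separator}
P_i=\{p\in A:pq\in I\}=\{p\in A: p=0\text{ on }\supp(q\mu)\}.
\end{equation}

\section{Examples}\label{sec3}

Example \ref{ex1} gives separated sets that have very large windows and are not FQs. It uses a curve like those in \cite{LT}, Example 3, but cuts it by a resonant plane. Example \ref{ex2} is a FQ whose support cannot be defined by $n$ equations.

\subsection{Large Windows without a Discrete Spectrum}\label{sub31}

\begin{example}\label{ex1}
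Fix an integer $K\ge1$ and an irrational $\alpha>0$. Put $b(\tau):=(2\tau-1)/(2-\tau)$, $z_1(\zeta):=b(\zeta^K)$, $z_2(\zeta):=b(\zeta^{K+1})$, and
$$
\Lambda_K:=\{x\in\R^2:\ e^{2\pi ix_1}=z_1(e^{2\pi ix_2}),\ \ e^{-2\pi i\alpha x_1}=z_2(e^{2\pi ix_2})\}.
$$
\end{example}

\begin{theo}\label{thmEx}
For every $n\ge2$ and every integer $K\ge1$ there is a $1$-separated subset of $\R^n$ whose counting measure has the window $B(0,K)$, although its spectrum contains a line.
\end{theo}

\begin{proof}
Write $z_j(e^{2\pi is})=e^{2\pi i\theta_j(s)}$ with $\theta_j$ real and smooth. Since $z_j$ is a Blaschke product, $\theta_j'>0$. The closed curve $(\theta_1,\theta_2)$ in $\R^2/\Z^2$ is embedded, because $\zeta^K$ and $\zeta^{K+1}$ determine $\zeta$. It is transverse to the flow $t\mapsto(t,-\alpha t)$. So the times at which an orbit meets it are $\delta$-separated for some $\delta>0$. Hence $\Lambda_K$ consists of progressions of step $1$, one on each line of a $\delta$-separated family of vertical lines.

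Put $Mx:=(x_1,-\alpha x_1,x_2)$. The map
$$
(s,x)\mapsto(\theta_1(s),\theta_2(s),s)+Mx
$$
from $(\R/\Z)\times\R^2$ to $\R^3/\Z^3$ has Jacobian of modulus $\alpha\theta_1'+\theta_2'>0$. For a Schwartz function $\varphi$, summing $\varphi(x)$ over its fibers gives a continuous function $F$ on $\R^3/\Z^3$, and $F(Mx)=\sum_{\lambda\in\Lambda_K}\varphi(x-\lambda)$. By change of variables, the $k$-th Fourier coefficient of $F$ is $c_k\widehat\varphi(M^Tk)$, where
$$
c_k=\frac1{2\pi i}\int_{|\zeta|=1}z_1^{-k_1-1}z_2^{-k_2-1}\zeta^{-k_3}\,(\alpha z_2z_1'+z_1z_2')\,d\zeta .
$$
So the spectrum is the closure of the set of points $M^Tk=(k_1-\alpha k_2,k_3)$ with $c_k\ne0$.

Let $k_1,k_2\le-1$. The only possible pole of the integrand in the closed unit disc is $\zeta=0$. There $z_1=z_2=-1/2$, and $\alpha z_2z_1'+z_1z_2'$ vanishes to order exactly $K-1$. Hence $c_k=0$ for $k_3<K$, and $c_k\ne0$ for $k_3=K$. The numbers $k_1-\alpha k_2$ with $k_1,k_2\le-1$ are dense in $\R$, so the spectrum contains the line $\xi_2=K$.

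Since $c_{-k}=\overline{c_k}$, a nonzero coefficient with $|k_3|<K$ has $k_1k_2\le0$. Then $|k_1-\alpha k_2|=|k_1|+\alpha|k_2|$. So the part of the spectrum in the strip $|\xi_2|<K$ is discrete.

Stretching $x_1$ by the factor $1/\delta$ makes the set $1$-separated and preserves the strip and the line. For $n>2$ take the product with $\Z^{n-2}$.
\end{proof}

\subsection{A Support that Requires $n+1$ Equations}\label{sub32}

\begin{example}\label{ex2}
Choose $G\in GL(n,\R)$ such that $\Z^n+G^T\Z^n$ has rank $2n$. The sum of the Dirac combs on $\Z^n$ and $G^{-1}\Z^n$ is a FQ with positive integer masses. Its support is $\Lambda:=\Z^n\cup G^{-1}\Z^n$.
\end{example}

\begin{prop}\label{propsharp}
If $n\ge2$, then $\Lambda$ is not the set of common zeros in $\C^n$ of $n$ trigonometric polynomials.
\end{prop}

\begin{proof}
Suppose that $p_1,\dots,p_n$ have zero set $\Lambda$. Let $\Gamma$ be generated by their frequencies and by $\Z^n+G^T\Z^n$. In $\C^n\times\C^d$ let $V$ be the zero set of the $p_j(x,y)$. Let $V_1$ and $V_2$ be the sets where $e_\gamma(x,y)=1$ for all $\gamma\in\Z^n$ and for all $\gamma\in G^T\Z^n$, respectively.

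The sets $V$ and $V_1\cup V_2$ are $\Pi$-periodic and have the same fiber over $y=0$. So they have the same fiber over each $y$ in a dense subset $D$ of $\R^d$. Near the origin, every irreducible component of either set has dimension at least $d$ and meets $y=0$ only at the origin. It is therefore a finite branched cover of a neighborhood of $0$ in $\C^d$.

If such a component were not contained in the other set, their intersection would project to a proper analytic subset containing all points of $D$ near $0$. This is impossible. Thus $V=V_1\cup V_2$ near the origin.

The germs of $V_1$ and $V_2$ are linear spaces of dimension $d$ that meet in dimension $d-n\le d-2$. The germ of $V$ has codimension $n$ and is defined by $n$ equations. This contradicts Hartshorne's theorem \cite{Ha} that a local complete intersection cannot be disconnected by removing a subset of codimension at least two.
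\end{proof}

\section{Windows and Real-Rooted Trigonometric Systems}\label{sec4}

The goal of this section is the following theorem.

\begin{theo}\label{thmA}
There is $R_0=R_0(n,N)$ with the following property. Let $\mu\in\mathcal M_+(N,r)$ have a window $U$ of radius at least $R_0/r$. Then there are $n+1$ trigonometric polynomials, with frequencies in the group generated by $U\cap\spec\mu$, whose common zeros in $\C^n$ are exactly the points of $\supp\mu$.
\end{theo}

We take $R_0:=\rho+\max(R_1,R_2)$, where $R_1:=(3n+6)\rho$ and $R_2$ is defined in (\ref{R2}). We use the notation of Subsection \ref{sub24}. By Lemma \ref{lemhull} we can fix $\gamma_0\in\Gamma$ such that $B(\gamma_0,R_1)$ and $B(\gamma_0,R_2)$ are windows. Subsections \ref{sub41}--\ref{sub43} apply to every $\mu\in\mathcal M(N,1)$ with a window of radius at least $R_0$. Integrality is first used in Subsection \ref{sub44}.

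\subsection{Dimension Counts}\label{sub41}

Define a linear functional on $A$ by $\ell(f):=c_f(\gamma_0)$. Then $\ell(fe_\gamma)=c_f(\gamma_0-\gamma)$, and $\ell$ vanishes on $I$. Since $B(\gamma_0,R_1)$ is a window, there is $C_0>0$ such that
\begin{equation}\label{banded}
\ell(e_\gamma)=0\quad\text{if }|\gamma|<R_1\text{ and }|\gamma^*|>C_0 .
\end{equation}
Lemma \ref{lemgap}, applied to $f\mu$, gives
\begin{equation}\label{nondeg}
\ell(fg)=0\text{ for all }g\in A(\rho)\ \Longrightarrow\ f\in I .
\end{equation}
By (\ref{banded}), the Toeplitz matrices of $\ell$ that fit in the window have finite range in the variable $\gamma^*$. Our first lemma rests on the resulting smallness of boundary effects, as does the construction of finitely supported eigenfunctions in \cite{KLS}.

\begin{lem}\label{lemflat}
$\displaystyle\liminf_{L\to\infty}L^{-d}\big(h_I(5\rho,L)-h_I(\rho,L)\big)=0$.
\end{lem}

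\begin{proof}
To $f\in A(5\rho,L)$ attach the functional $g\mapsto\ell(fg)$ on $A(\rho,L+C_0)$. It vanishes on the elements of $I$. If it is zero, then $\ell(fg)=0$ for all $g\in A(\rho)$ by (\ref{banded}), so $f\in I$ by (\ref{nondeg}). Therefore
$$
h_I(5\rho,L)\le h_I(\rho,L+C_0).
$$
If the lower limit were positive, $h_I(\rho,L+C_0)-h_I(\rho,L)$ would exceed a positive multiple of $L^d$ for all large $L$. Then $h_I(\rho,L)$ would grow at least like $L^{d+1}$, contrary to Lemma \ref{lemcount}.
\end{proof}

\begin{lem}\label{lemlower}
If $P$ is a minimal prime of $I$ and $\epsilon>0$, then $\liminf_{L\to\infty}L^{-d}h_P(\epsilon,L)>0$.
\end{lem}

\begin{proof}
Let $q$ be a separator for $P$, and choose $\gamma_1$ with $c_q(\gamma_1)\ne0$. Let $E$ be the set of $\gamma\in\Gamma$ with $|\gamma|<\epsilon$ and $|\gamma^*|\le L$. Consider the matrix $T:=(c_q(\gamma_1+\gamma-\gamma'))_{\gamma,\gamma'\in E}$. By (\ref{ideal}) it annihilates the coefficient vectors of the elements of $P\cap A(\epsilon,L)$. Hence
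$$
h_P(\epsilon,L)\ge\operatorname{rank}T\ge\frac{|\operatorname{tr}T|^2}{\operatorname{tr}T^*T}
\ge|E|\,\frac{|c_q(\gamma_1)|^2}{\sum_{|\gamma-\gamma_1|<2\epsilon}|c_q(\gamma)|^2}.
$$
The last denominator is finite and independent of $L$. Now apply Lemma \ref{lemcount}.
\end{proof}

A separator may have frequencies far outside the window. The next lemma lowers them. It is analogous to the flat extension of moment matrices \cite{CF}.

\begin{lem}\label{lemsep}
Every minimal prime $P$ of $I$ has a separator in $A(2\rho)$.
\end{lem}

\begin{proof}
Let $S$ be the set of $f\in A$ such that, for every $\epsilon>0$, some $b\in A(\epsilon)\setminus P$ satisfies $bf\in A(\rho+\epsilon)+I$. Since $P$ is prime, a product of two such multipliers is not in $P$. Hence $S$ is a vector space. We show that $S=A$.

Let $f\in A(5\rho,C)$ for some $C$, and take $\epsilon$ so small that $A(\epsilon)f\subset A(5\rho)$. Multiplication by $f$ maps $A(\epsilon,L)$ to
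$$
(A(5\rho,L+C)+I)\,/\,(A(\rho,L+C)+I).
$$
By Lemmas \ref{lemflat} and \ref{lemlower}, for some $L$ this space has dimension less than $h_P(\epsilon,L)$. So the kernel of the map is not contained in $P$. This proves $A(5\rho)\subset S$.

Next let $f\in S$, $|\gamma|<3\rho$ and $\epsilon<\rho$. Choose $b\in A(\epsilon)\setminus P$ and $f_1\in A(\rho+\epsilon)$ with $bf-f_1\in I$. Then $e_\gamma f_1\in A(5\rho)\subset S$. So some $b'\in A(\epsilon)\setminus P$ satisfies $b'be_\gamma f\in A(\rho+\epsilon)+I$. Thus $e_\gamma f\in S$.

Since every ball of radius $\rho$ meets $\Gamma$, the elements of length less than $3\rho$ generate $\Gamma$. Hence $S=A$.

Finally, let $q$ be a separator for $P$. Choose $b\notin P$ such that $bq$ is congruent modulo $I$ to an element of $A(2\rho)$. That element is a separator.
\end{proof}

\subsection{Transverse Equations}\label{sub42}

Derivatives $\partial_k$ and gradients are taken with respect to $x$.

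\begin{prop}\label{proptrans}
For each minimal prime $P_i$ there are $p_1,\dots,p_n\in I\cap A(3\rho)$ whose Jacobian $J:=\det(\partial_kp_j)$ is not in $P_i$. Moreover $\dim X_i=d$.
\end{prop}

\begin{proof}
Write $P=P_i$, and let $q\in A(2\rho)$ be a separator. Let $s$ be the rank, over the fraction field of $A/P$, of the gradients of the elements of $P\cap A(\rho)$.

Suppose $s<n$. After renumbering the coordinates, choose $f_1,\dots,f_s\in P\cap A(\rho)$ whose Jacobian with respect to $x_1,\dots,x_s$ is not in $P$. For $s=0$ this Jacobian is $1$. Let $Dg$ be the Jacobian of $(f_1,\dots,f_s,g)$ with respect to $x_1,\dots,x_{s+1}$. Then
$$
D=\sum_ka_k\partial_k,\qquad a_k\in A(n\rho),\qquad a_{s+1}\notin P,\qquad D(P\cap A(\rho))\subset P .
$$
To a pair $u_0,u_1\in A(\rho,L)$ attach the functional
$$
\phi(g):=\ell(qu_0\,g+qu_1\,Dg),\qquad g\in A(\rho).
$$
It vanishes on $P\cap A(\rho)$. All frequencies involved have length less than $(n+4)\rho\le R_1$. So (\ref{banded}) gives a constant $C_1$, independent of $L$, such that $\phi(e_\gamma)=0$ for $|\gamma^*|>L+C_1$. These functionals therefore lie in a space of dimension at most $h_P(\rho,L+C_1)$.

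Put $\nu:=e_{-\gamma_0}q\mu$ and $T:=u_0\nu-\sum_k\partial_k(u_1a_k\nu)$. For a Schwartz function $\varphi$ and $|\gamma|<\rho$, the coefficient of $e_{-\gamma}$ in the almost periodic function $T*\varphi$ is $\phi(e_\gamma)\widehat\varphi(-\gamma)$. If $\phi=0$, then $\widehat T$ vanishes on $B(0,\rho)$, and $T=0$ by Lemma \ref{lemgap}. In that case $u_0\nu=0$ and $u_1a_{s+1}\nu=0$, so $u_0,u_1\in P$ by (\ref{separator}). We conclude that
$$
2\,h_P(\rho,L)\le h_P(\rho,L+C_1)\qquad\text{for all }L\ge0 .
$$
Since $h_P(\rho,0)\ge1$, this forces exponential growth and contradicts Lemma \ref{lemcount}.

So $s=n$, and we can choose $f_1,\dots,f_n\in P\cap A(\rho)$ with Jacobian $J_0\notin P$. The polynomials $p_j:=qf_j$ lie in $I\cap A(3\rho)$, and their Jacobian is congruent to $q^nJ_0$ modulo $P$.

Near a point of $X_i$ where $J\ne0$, the $p_j$ define a manifold of dimension $d$ that contains $X$. So $\dim X_i\le d$. The elements of $A(1,L)$ have degree $O(L)$, so $h_P(1,L)=O(L^{\dim X_i})$. Lemma \ref{lemlower} now gives $\dim X_i\ge d$.
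\end{proof}

\subsection{A Residue Identity}\label{sub43}

Fix $i$, and let $p_1,\dots,p_n$ and $J$ be as in Proposition \ref{proptrans}. As in the Weil integral formula \cite{Ts}, form the Hefer matrix and its determinant:
$$
H_{jk}(x,x',y):=\int_0^1(\partial_kp_j)(x'+\tau(x-x'),y)\,d\tau,\qquad
W(x,x',y):=\kappa(x-x')\det H .
$$
We have $p_j(x,y)-p_j(x',y)=\sum_kH_{jk}\,(x_k-x_k')$. Therefore, if $(x,y)$ and $(x',y)$ lie in $\widetilde X$, then
\begin{equation}\label{kernel}
W(x,x',y)=\begin{cases}J(x',y),&x=x',\\ 0,&x\ne x'.\end{cases}
\end{equation}
Put $t_0:=3n\rho+1$. Call $\gamma\in\Gamma$ \emph{admissible} if $B(\gamma,t_0)$ is a window. The point $\gamma_0$ is admissible.

\begin{prop}\label{propres}
For each admissible $\gamma$ there is $g_\gamma\in A(2t_0)$ such that
\begin{equation}\label{resid}
\int W(x,x',y)\,e_{-\gamma}(x,y)\,d\mu_y(x)=g_\gamma(x',y),\qquad x'\in\C^n,\ y\in\R^d .
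\end{equation}
The polynomial $g:=e_{\gamma_0}g_{\gamma_0}$ is not in $P_i$. It satisfies $e_\gamma g_\gamma-g\in I$ for all admissible $\gamma$, and
\begin{equation}\label{mass}
g(x,y)=\mu_y(\{x\})\,J(x,y)\qquad\text{for }(x,y)\in\widetilde X\text{ with }y\in\R^d .
\end{equation}
Here $\mu_y(\{x\})=0$ if $x$ is not real.
\end{prop}

\begin{proof}
Each $H_{jk}$ is a linear combination of the functions $e_\alpha(x',y)\int_0^1e_{\tau\alpha}(x-x')\,d\tau$ with $\alpha\in\Omega(p_j)$. Hence $W$ is a finite sum of terms $e_\alpha(x',y)\varphi_\alpha(x-x')$, where $\alpha\in\Gamma$, $|\alpha|<t_0$, and $\varphi_\alpha$ is band-limited with spectrum in $B(0,t_0)$. By (\ref{pairing}),
$$
\int\varphi_\alpha(x-x')\,e_{-\gamma}(x,y)\,d\mu_y(x)=\sum_{|\beta-\gamma|<t_0}c(\beta)\,\widehat{\varphi_\alpha}(\gamma-\beta)\,e_{\beta-\gamma}(x',y).
$$
The sum is finite because $\gamma$ is admissible. This proves (\ref{resid}).

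By (\ref{ideal}), $(x,y)\in\widetilde X$ whenever $x\in\supp\mu_y$. So (\ref{kernel}) and (\ref{resid}) give (\ref{mass}), and also (\ref{mass}) with any $e_\gamma g_\gamma$ in place of $g$. Taking $y=0$ shows that $e_\gamma g_\gamma-g\in I$, and that $g$ and $J$ have the same zeros on $\Lambda$. Since $J\notin P_i$, (\ref{separator}) gives $g\notin P_i$.
\end{proof}

\subsection{Holomorphic Continuation of Colliding Atoms}\label{sub44}

A \emph{cycle of degree $k$} is a sum of $k$ unit point masses in $\C^n$, not necessarily at distinct points. The next proposition follows the moment method of \cite{Wei}. We give a full proof, because we must know that one window suffices.

\begin{prop}\label{prophol}
Let $\mu\in\mathcal M_+(N,1)$. There are a ball $V\subset\C^d$ centered at $0$, a partition of $\Lambda$ into sets $E$ of diameter less than $1$, and cycles $Z_E(y)$ of degree $\mu(E)$ for $y\in V$, such that:
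\begin{enumerate}
\item $Z_E(y)$ is continuous in $y$ and stays within a fixed distance of $E$;
\item $\int f(x,y)\,dZ_E(y)(x)$ is holomorphic on $V$ for every entire function $f$;
\item $\mu_y=\sum_EZ_E(y)$ for real $y\in V$.
\end{enumerate}
\end{prop}

\begin{proof}
All bounds in this proof are uniform in $E$.

\emph{Step 1: Clusters.} Put $\delta:=1/(2nN)$. The box of a finite set is the smallest closed box with sides parallel to the axes that contains it. Start with the singletons of $\Lambda$, and repeatedly merge two sets whose boxes are less than $\delta$ apart in the maximum norm, examining each pair of points infinitely often.

By induction, a set with $j$ points has diameter at most $(j-1)\delta$ in that norm. The first set with more than $N$ points would have at most $2N$ points and would lie in a unit ball, which is impossible. So each point takes part in fewer than $N$ mergers, and the process has a limit. We obtain a partition into clusters $E$ whose boxes have diameter less than $1$ and are at least $\delta$ apart. In particular $\mu(E)\le N$.

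\emph{Step 2: Moment coordinates.} Fix $E$, put $k:=\mu(E)$, and place the origin at a point of $E$. Let $\mathcal B_E$ consist of the nonconstant monomials of degree less than $k$ in each variable, together with $x_1^k,\dots,x_n^k$. A cycle $Z$ of degree $k$ has the moment vector $(\int b\,dZ)_{b\in\mathcal B_E}$. Let $s_E$ be the moment vector of $\mu|_E$.

For an arbitrary vector $s=(s(b))_{b\in\mathcal B_E}$, put $s(1):=k$ and extend $s$ linearly. Let $Q_j^s(x_j)$ be the monic polynomial of degree $k$ whose roots have power sums $s(x_j),\dots,s(x_j^k)$. Modulo $Q_1^s,\dots,Q_n^s$, an entire function $f$ is congruent to a unique polynomial $f_s$ of degree less than $k$ in each variable. Define $\Phi^E_s(f):=s(f_s)$.

By Hermite's contour formula for the remainder, applied in each variable, $\Phi^E_s(f)$ is holomorphic in $s$. When all entries of $s-s_E$ have modulus at most $1$, it is bounded by a constant times the supremum of $|f|$ on a fixed polydisc. Let $\mathfrak a_E$ be the ideal generated by the $Q_j:=Q_j^{s_E}$ in the ring $\mathcal O$ of entire functions. We need three facts.
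\begin{enumerate}
\item[(a)] If $s$ is the moment vector of $Z$, then $\Phi^E_s(f)=\int f\,dZ$. Indeed each $Q_j^s$ vanishes on $\supp Z$.
\item[(b)] $\Phi^E_s(b)=s(b)$ for $b\in\mathcal B_E$. For $b=x_j^k$ this is Newton's identity.
\item[(c)] If $f\in\mathfrak a_E^2$, then $\Phi^E_s(f)=O(|s-s_E|^2)$. Indeed $\Phi^E_s(Q_jQ_lh)=\Phi^E_s((Q_j-Q_j^s)(Q_l-Q_l^s)h)$.
\end{enumerate}
The polynomial map that sends $k$ points to their moment vector is proper. So its image $\Sigma_E$ is a closed algebraic set. By (a) and properness, a cycle is a continuous function of its moment vector.

\emph{Step 3: Test functions.} The zero set $G_E$ of $\mathfrak a_E$ consists of at most $N^n$ real points in the box of $E$. The algebra $\mathcal O/\mathfrak a_E^2$ has a basis formed by the monomials of degree less than $k$ in each variable and their products with the $Q_j$. Its dimension is at most $k_0:=(n+1)N^n$.

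Split the union of the $G_{E'}$, $E'\ne E$, into $N^n$ sets, each having at most one point in each $G_{E'}$. Each of these sets remains $\delta$-separated when we adjoin a point $x_0\in G_E$. A product of $N^n$ functions from Lemma \ref{leminterp} gives a real function $\varphi_{x_0}$ that equals $1$ at $x_0$ and vanishes on all these $G_{E'}$. With the origin still in $E$, put
$$
\Psi_E:=e_{-\gamma_0}\,\kappa\,\Big(\sum_{x_0\in G_E}\varphi_{x_0}^2\Big)^{k_0}.
$$
For $E'\ne E$ the sum in parentheses is nilpotent in $\mathcal O/\mathfrak a_{E'}^2$, so $\Psi_E\in\mathfrak a_{E'}^2$.

On $G_E$ we have $|\Psi_E|\ge1/2$. So multiplication by $\Psi_E$ on $\mathcal O/\mathfrak a_E^2$ has determinant of modulus at least $2^{-k_0}$. By Hermite's formula its matrix in the above basis is bounded, and hence so is the inverse matrix. Multiplying $\Psi_E$ by polynomials of bounded degree with bounded coefficients, we obtain functions $\psi_{E,b}$, $b\in\mathcal B_E$, with
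\begin{equation}\label{dual}
\psi_{E,b}-b\in\mathfrak a_E^2,\qquad \psi_{E,b}\in\mathfrak a_{E'}^2\quad(E'\ne E).
\end{equation}
They are band-limited, with spectra in $B(-\gamma_0,R_2)$, where
\begin{equation}\label{R2}
R_2:=2k_0N^na/\delta+1 .
\end{equation}
On each strip they are bounded by a constant times $(1+\operatorname{dist}(x,E))^{-n-1}$.

\emph{Step 4: Inversion.} Let $\mathcal E$ be the Banach space of bounded families $\sigma=(\sigma_E(b))$, indexed by the pairs $(E,b)$. On its unit ball define
$$
F(\sigma)_{E,b}:=\sum_{E'}\Phi^{E'}_{s_{E'}+\sigma_{E'}}(\psi_{E,b}).
$$
Each series converges uniformly, and the sums are uniformly bounded. So $F$ is a holomorphic map into $\mathcal E$. By (b), (c) and (\ref{dual}), its derivative at $0$ is the identity. Hence $F$ has a holomorphic local inverse.

Let $y\to0$ through real values. By Lemma \ref{lemhull} and uniform continuity on the torus, $\int f(\cdot-x)\,d(\mu_y-\mu)\to0$. This holds uniformly in $x\in\R^n$ and for $f$ in any bounded equicontinuous family with a common compact support. Each $\mu_y$ has positive integer masses. Taking for $f$ a narrow bump shows that, for small $y$, all atoms of $\mu_y$ lie within $\delta/4$ of $\Lambda$.

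Let $Z_E(y)$ be the part of $\mu_y$ within $\delta/4$ of $E$. Taking for $f$ a cutoff around $E$ times a monomial shows that $Z_E(y)$ has degree $\mu(E)$ for small $y$. It also shows that its moment vector is $s_E+\sigma_E(y)$, where $\sigma(y)\to0$ in $\mathcal E$. By (a) and (\ref{pairing}),
$$
F(\sigma(y))_{E,b}=\int\psi_{E,b}\,d\mu_y=\sum_{|\gamma-\gamma_0|<R_2}c(\gamma)\,\widehat{\psi_{E,b}}(-\gamma)\,e^{2\pi i\gamma^*\cdot y}.
$$
The right side is a finite sum with uniformly bounded coefficients, so it defines an entire $\mathcal E$-valued function of $y$. Applying the local inverse of $F$ extends $\sigma(y)$ holomorphically to a ball $V\subset\C^d$.

The vector $s_E+\sigma_E(y)$ lies in $\Sigma_E$ for real $y\in V$, and hence for all $y\in V$. Let $Z_E(y)$ be the cycle with this moment vector. The three assertions now follow from Step 2.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}\label{sub45}

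For $y\in V$ put $\mu_y:=\sum_EZ_E(y)$, and let
$$
Y:=\{(x,y):y\in V,\ x\in\supp\mu_y\}.
$$
By Proposition \ref{prophol}, $Y$ is closed in $\C^n\times V$. Let $p\in I$ and let $f$ be a polynomial in $x$. The integral of $f\,p(\cdot,y)$ against $Z_E(y)$ vanishes for real $y\in V$ by (\ref{ideal}), and hence for all $y\in V$. Thus $Y\subset\widetilde X$.

Fix $i$. The kernel $W$ decays rapidly in $\Re x$, so the left side of (\ref{resid}) is holomorphic in $y\in V$. Hence (\ref{resid}) holds for all $y\in V$. By (\ref{kernel}), the polynomial $g$ of Proposition \ref{propres} vanishes on
$$
\big(\widetilde X_i\cap(\C^n\times V)\big)\setminus Y .
$$
This set is open in $\widetilde X_i$. Since $X_i$ is irreducible and $g\notin P_i$, the set is empty.

So $\widetilde X\cap(\C^n\times V)=Y$. Taking $y=0$, we see that $\Lambda$ is the set of common zeros in $\C^n$ of generators $f_1,\dots,f_k$ of $I$.

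It remains to reduce the number of equations. Put $f:=(f_1,\dots,f_k)^T$. The pairs $(x,T)\in(\C^n\setminus\Lambda)\times\C^{(n+1)\times k}$ with $Tf(x)=0$ form a complex manifold of dimension
$$
n+(n+1)(k-1)<(n+1)k .
$$
So some matrix $T$ belongs to no such pair. The $n+1$ components of $Tf$ have zero set $\Lambda$. \qed

\section{Local Conditions for Fourier Quasicrystals on $\R^n$}\label{sec5}

We now give two conditions under which windows force the entire spectrum to be discrete.

\begin{theo}\label{thmB}
Let $\mu\in\mathcal M(N,r)$. Then either $\mu$ is a Fourier quasicrystal, or the accumulation points of $\spec\mu$ form a relatively dense subset of $\R^n$.
\end{theo}

\begin{cor}\label{corcone}
If $\mu\in\mathcal M(N,r)$ and $\spec\mu$ has no accumulation point in some nonempty open cone, then $\mu$ is a Fourier quasicrystal.
\end{cor}

The corollary follows because an open cone contains arbitrarily large balls.

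\begin{defi}
A subgroup $\Gamma\subset\R^n$ is \emph{nonresonant} if it meets each hyperplane through $0$ in a discrete set.
\end{defi}

For $n=1$ every subgroup is nonresonant. In general, if the group $\Gamma$ of Subsection \ref{sub23} is resonant, then it has $n$ elements that are independent over $\Z$ and dependent over $\R$. By the Cauchy--Binet formula, the $n\times n$ minors of $M$ are then rationally dependent. So almost every $M$ gives a nonresonant group.

\begin{theo}\label{thmC}
Let the masses of $\mu\in\mathcal M(N,r)$ take finitely many values. Suppose that $\mu$ has a window $U$ of radius at least $R_0/r$, and that $U\cap\spec\mu$ generates a nonresonant group. Then $\mu$ is a Fourier quasicrystal.
\end{theo}

\begin{remark}
In the dichotomies of Lev and Olevskii \cite{LO} the first alternative is that the spectrum is separated. The examples of \cite{KS} show that it must be weakened in general. In the positive definite case, Lev and Olevskii also bound the radius of a ball free of accumulation points in terms of the separation of the support. By Theorem \ref{thmEx}, no such bound holds in Theorem \ref{thmB} when $n\ge2$, and nonresonance cannot be removed from Theorem \ref{thmC}.
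\end{remark}

\subsection{Regular Directions and Tropical Geometry}\label{sub51}

\begin{defi}
A unit vector $u\in\R^n$ is \emph{regular} for an ideal $Q\subset A$ if $Q$ contains a nonzero $p$ such that $u\cdot\gamma$ attains its maximum over $\Omega(p)$ at exactly one point.
\end{defi}

\begin{lem}\label{lemreg}
Suppose that every unit vector is regular for $I$. Then:
\begin{enumerate}
\item there is $C$ such that $|\Im x|\le C(1+|\Im y|)$ on $\widetilde X$;
\item if $\mu$ has windows of arbitrarily large radius, then (\ref{cone}) holds.
\end{enumerate}
\end{lem}

\begin{proof}
Divide the polynomial attached to $u$ by its extreme term. The result also serves for all directions near $u$. By compactness of the sphere there are $\delta>0$ and finitely many polynomials
$$
1-\sum_\alpha a_\alpha e_\alpha\in I
$$
such that, for each $u$, one of them has $u\cdot\alpha\le-\delta$ for every $\alpha$ in the sum. Let $D\ge\delta$ bound all the numbers $|\alpha|$, $|\alpha^*|$ and $\sum|a_\alpha|$.

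Let $(x,y)\in\widetilde X$ with $\Im x\ne0$, and take $u=-\Im x/|\Im x|$. Then
$$
1\le\sum|a_\alpha|\,|e_\alpha(x,y)|\le D\exp\big(2\pi(D|\Im y|-\delta|\Im x|)\big).
$$
This gives the first assertion.

For the second, take a window with center $\xi$ and radius at least $D^2/\delta$. Let $\gamma$ lie outside it, with $c(\gamma)\ne0$. Put $t:=|\gamma-\xi|$ and $u:=(\xi-\gamma)/t$. By (\ref{ideal}) we have $c(\gamma)=\sum a_\alpha c(\gamma-\alpha)$. So $c(\gamma-\alpha)\ne0$ for some $\alpha$ with $u\cdot\alpha\le-\delta$, and
$$
|\gamma-\alpha-\xi|^2\le t^2-2t\delta+D^2\le(t-\delta/2)^2 .
$$
After at most $2t/\delta$ such steps we reach one of the finitely many spectral points in the window. Each step changes $\gamma^*$ by at most $D$, so (\ref{cone}) follows.
\end{proof}

Let $\mathbb K:=\C((\tau^{\R}))$ be the field of Hahn series. It is algebraically closed, and its valuation $v$ has value group $\R$.

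\begin{lem}\label{lemval}
Suppose that $u$ is not regular for a prime ideal $P$, and that $g\in A\setminus P$. Then there is a $\C$-algebra homomorphism $\iota:A\to\mathbb K$ with
$$
\iota(P)=0,\qquad\iota(g)\ne0,\qquad v(\iota(e_\gamma))=-u\cdot\gamma\quad(\gamma\in\Gamma).
$$
\end{lem}

\begin{proof}
The hypothesis on $u$ says that $-Mu\in\R^m$ lies on the tropical variety of $P$. Extension of scalars to $\mathbb K$ preserves irreducibility, and it preserves the tropical variety (\cite{MS}, Theorem 3.2.4). For an irreducible subvariety of $\mathbb K^{*m}$ and a point $\omega$ of its tropical variety, the points with coordinatewise valuation $\omega$ are Zariski dense (\cite{Pa}; \cite{MS}, Theorem 3.2.3). Take $\omega=-Mu$, and let $\iota$ be evaluation at such a point where $g\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}\label{sub52}

Suppose that the accumulation points are not relatively dense. Then $\mu$ has windows of arbitrarily large radius. Use one of radius at least $R_0$ to define $\Gamma$ and $I$. Fix a minimal prime $P=P_i$, and let $g$ and $g_\gamma$ be as in Proposition \ref{propres}.

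Suppose that $u$ is not regular for $P$, and take $\iota$ from Lemma \ref{lemval}. For admissible $\gamma$ we have $\iota(g)=\iota(e_\gamma)\iota(g_\gamma)$. Since $g_\gamma\in A(2t_0)$, we also have $v(\iota(g_\gamma))\ge-2t_0$. Hence
$$
u\cdot\gamma\ge-2t_0-v(\iota(g))\qquad\text{for all admissible }\gamma .
$$
By (\ref{separator}), $P$ is the ideal of a subset of $\R^n$. It is therefore invariant under $p(x)\mapsto\overline{p(\overline x)}$, which reverses the signs of all frequencies. So $-u$ is not regular for $P$ either. The same argument bounds $u\cdot\gamma$ from above.

On the other hand, a window $B(\xi,R)$ with $R>t_0+\rho$ contains admissible points within $\rho$ of each of the two points $\xi\pm(R-t_0-\rho)u$. For large $R$ this contradicts the two bounds.

So every $u$ is regular for every $P_i$. The product over $i$ of the corresponding polynomials lies in $I$ and has a unique extreme frequency in the direction $u$. Thus every $u$ is regular for $I$. Lemma \ref{lemreg} gives (\ref{cone}), and $\mu$ is a FQ. \qed

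\subsection{Proof of Theorem \ref{thmC}}\label{sub53}

If $d=0$, then $\Gamma$ is a lattice and (\ref{cone}) is trivial. Assume $d\ge1$. The window need not be large enough for the second part of Lemma \ref{lemreg}. We instead identify $\mu$ with an intersection cycle and shift a contour. Contour arguments also underlie the constructions in \cite{AKKV,LT}.

\emph{Step 1: Every unit vector $u$ is regular for $I$.} Choose $\gamma_1\in\Gamma\cap B(3\rho u,\rho)$. By nonresonance there is $\epsilon\in(0,\rho)$ such that $u\cdot\gamma$ is injective on $\Gamma\cap B(\gamma_1,\epsilon)$. The points of this set satisfy $|\gamma|<5\rho$ and $u\cdot\gamma>\rho$.

By Lemmas \ref{lemcount} and \ref{lemflat}, for some $L$ more than $h_I(5\rho,L)-h_I(\rho,L)$ of these points have $|\gamma^*|\le L$. So a nontrivial combination of the corresponding $e_\gamma$ is congruent modulo $I$ to an element of $A(\rho)$. The difference lies in $I$ and has a unique extreme frequency in the direction $u$.

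By Lemma \ref{lemreg} we have $|\Im x|\le C(1+|\Im y|)$ on $\widetilde X$. Thus $\eta:=\Im y$ defines a proper map $X\to\R^d$.

\emph{Step 2: The projection $(x,y)\mapsto y$ has discrete fibers on $\widetilde X$.} The set $S\subset X$ of points where the fiber has positive dimension is closed, by upper semicontinuity of the fiber dimension. Suppose it is nonempty. On a nonempty compact set $S\cap\{\eta=\eta_0\}$, the function $|\Im x|^2$ attains a maximum. The fiber through a maximum point contains a nonconstant holomorphic disc centered there, and this disc lies in $S\cap\{\eta=\eta_0\}$. This is impossible, because $|\Im x|^2$ is strictly plurisubharmonic.

By Proposition \ref{proptrans}, $\widetilde X_i$ has pure dimension $d$. So the projection is locally a finite branched covering on $\widetilde X_i$ \cite{Ch}. For $y\in\C^d$, let $\nu_{i,y}$ be the measure on $\C^n$ that counts the points of the fiber with their local degrees. It is vaguely continuous in $y$.

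\emph{Step 3: The masses are constant on components.} Write $g_i$ and $J_i$ for the polynomials $g$ and $J$ attached to $P_i$. By (\ref{mass}), the product of $g_i-wJ_i$ over the finitely many masses $w$ lies in $I$. Hence $g_i-w_iJ_i\in P_i$ for some mass $w_i$.

Near a point of $\widetilde X_i$ where $J_i\ne0$, the set $\widetilde X$ is the graph of a holomorphic function of $y$. So that point lies on no other component and has local degree one. If $y$ is real, (\ref{mass}) gives $\mu_y(\{x\})=w_i$ there.

The projection of $\widetilde X_i\cap\{J_i=0\}$ is a countable union of local analytic sets of dimension less than $d$, so it meets $\R^d$ in a null set. Since $\supp\mu_y$ lies in the fiber of $\widetilde X$, we obtain
\begin{equation}\label{cycle}
\mu_y=\sum_iw_i\,\nu_{i,y}\qquad\text{for almost every }y\in\R^d .
\end{equation}

\emph{Step 4: Shifting the contour.} Fix a component $X_j$. For $\eta\in\R^d$, the $\Pi$-periodic measure $d\nu_{j,y+i\eta}(x)\,dy$, with $y$ real, descends to a finite positive measure $\sigma_\eta$ on the compact set $X_j\cap\{\Im y=\eta\}$. For $f\in A$ the number $\sigma_\eta(f)$ is continuous in $\eta$, by Steps 1 and 2. If $\chi\in C_c^\infty(\R^d)$, then
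$$
\int\chi(\eta)\,\sigma_\eta(f)\,d\eta=\pm\int_{X_j}f\,dy_1\wedge\dots\wedge dy_d\wedge\chi(\eta)\,d\eta_1\wedge\dots\wedge d\eta_d .
$$
Suppose $\int\chi=0$. Then $\chi\,d\eta_1\wedge\dots\wedge d\eta_d$ is the differential of a compactly supported form on $\R^d$. The holomorphic form $f\,dy_1\wedge\dots\wedge dy_d$ is closed on $X_j$, and $\eta$ is proper. So the right side vanishes, by Stokes' theorem for analytic sets \cite{Ch}. Hence $\sigma_\eta(f)$ does not depend on $\eta$.

Applying this to $f=e_{-\gamma}$ and to $f=1$ gives
$$
|\sigma_0(e_{-\gamma})|\le\sigma_0(1)\exp\big(2\pi(C|\gamma|(1+|\eta|)+\gamma^*\cdot\eta)\big),\qquad\eta\in\R^d .
$$
If $|\gamma^*|>C|\gamma|$, let $\eta\to\infty$ in the direction $-\gamma^*$. We get $\sigma_0(e_{-\gamma})=0$. This holds for every component, so $c(\gamma)=0$ by (\ref{cycle}). Thus (\ref{cone}) holds and $\mu$ is a FQ. \qed

\section{Conclusions and Research Questions}\label{sec6}

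Section \ref{sec4} showed that, for positive integer masses, the trigonometric equations of the support are forced by one bounded part of the spectrum. Discreteness of the entire spectrum is a strictly stronger property when $n\ge2$, by Example \ref{ex1}. Section \ref{sec5} showed that it follows from one nonresonant window, or from arbitrarily large windows. In either case Wei's classification \cite{Wei} applies, so a measure with positive integer masses that satisfies one of these local conditions is a section of a Lee--Yang cycle.

We did not optimize the radius $R_0$. Our $R_1$ is linear in $N$, but the treatment of collisions makes $R_2$ much larger.

\begin{question}
Does Theorem \ref{thmA} hold with $R_0$ linear in $N$? What is the least radius for separated sets?
\end{question}

Proposition \ref{propsharp} relies on a point where two atoms collide.

\begin{question}
Which uniformly discrete Fourier quasicrystals in $\R^n$ are zero sets of $n$ trigonometric polynomials?
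\end{question}

Theorem \ref{thmEx} rules out a bound in Theorem \ref{thmB} that depends only on $n$, $N$ and $r$.

\begin{question}
Let $\mu\in\mathcal M_+(N,1)$ have at most $k$ spectral points in some ball of radius $R_0$. Is there a radius, depending only on $n$, $N$ and $k$, such that a window of that radius makes $\mu$ a Fourier quasicrystal?
\end{question}

\end{document}
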